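\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}[1]{\|#1\|_{\mathrm{op}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\tr}{tr}

\title{How much noise can connection graph Laplacian methods tolerate?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
El Karoui and Wu showed that the connection graph Laplacian (CGL) of $n$ bounded images with $p$ pixels, aligned over $m$ rotations, can be recovered under white noise of variance $\sigma^2\ll(p\log(mn))^{-1/2}$. We find the exact noise threshold. Let $\ell=\log(2m)$. On their class of images, recovery is possible if and only if $\sigma^2\ll\min\{p^{-1/2},\sqrt{n/(p\ell)}\}$. If the images have equal norms, or form a totally bounded set modulo rotations, it is possible if and only if $\sigma^2\ll\min\{1/\ell,\sqrt{n/(p\ell)}\}$. In the second case our method allows any independent sub-Gaussian noise, with covariances that vary from image to image. No rank or eigengap condition is used. For the ordinary graph Laplacian we also find the minimax rates and attain them in polynomial time.
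\end{abstract}

\section{Introduction}

CGL methods are meant for observations that can be compared only after a nuisance transformation has been removed. Examples are vector diffusion maps \cite{SW} and class averaging in cryo-electron microscopy \cite{SZSH}. Each pair of observations receives a \emph{connection}, the transformation that aligns them best, and an \emph{affinity}, which measures how well they then agree. Both are placed in a block matrix, whose leading eigenvectors describe the geometry of the data. In the applications, both must be computed from very noisy images.

\medskip\noindent\textbf{The model and the CGL matrix.}
We work in the setting of El Karoui and Wu \cite{EKW}. We observe
\[
I_i=S_i+N_i\in\R^p,\qquad i=1,\dots,n.
\]
The clean images $S_i$ are deterministic and bounded, and we choose units so that $\|S_i\|\le1$. A group $\T$ of $m$ orthogonal $p\times p$ matrices acts on the images, and $\rho:\T\to O(k)$ is a homomorphism. In \cite{EKW}, $\T$ consists of the pixel permutations induced by rotations that preserve the sampling grid, and $\rho(O)$ is the rotation inducing $O$. The case $m=k=1$ gives the ordinary graph Laplacian. Put
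\[
e_i=\|S_i\|^2,\qquad c_{ij}(O)=\ip{S_i}{OS_j},\qquad d_{ij}^2(O)=\|S_i-OS_j\|^2=e_i+e_j-2c_{ij}(O).
\]
We call $e_i$ the \emph{energies} and $c_{ij}(O)$ the \emph{correlations}. Let $O^*_{ij}$ maximize $c_{ij}(\cdot)$, with $O^*_{ii}=\Id$. Write $c_{ij}=c_{ij}(O_{ij}^*)$, and let $d_{ij}=d_{ij}(O^*_{ij})$ be the rotationally invariant distance. For a fixed bandwidth $\eps>0$, set
\[
w_{ij}=e^{-d_{ij}^2/\eps},\qquad G_{ij}=\rho(O^*_{ij}),\qquad L(W,G)_{ij}=\frac{w_{ij}}{\sum_{l\ne i}w_{il}}\,G_{ij}.
\]
The CGL is $\Id-L(W,G)$, and our target is $L=L(W,G)$. The matrix $L_0(W,G)$ is $L(W,G)$ with its diagonal blocks set to zero. Since $e^{-4/\eps}\le w_{ij}\le1$, the two differ by $O(1/n)$ in operator norm.

\medskip\noindent\textbf{Impact of noise.}
Let $\widetilde W,\widetilde G$ be computed in the same way from the $I_i$. Suppose that the $N_i\sim\mathcal N(0,\Sigma_i)$ are independent, that the $\Sigma_i$ have equal traces, and that $\op{\Sigma_i}\le\sigma^2$ and $\|\Sigma_i\|_F\le\tau$. For white noise, $\tau=\sigma^2\sqrt p$. The main result of \cite{EKW} is that $\op{L_0(\widetilde W,\widetilde G)-L}\to0$ in probability if the optimal rotations are stable and
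\begin{equation}\label{eq:G1}
\sqrt{\log(mn^2)}\,(\sigma+\tau)\to0 .
\end{equation}
Condition \eqref{eq:G1} makes every pairwise comparison accurate on its own. It becomes more restrictive as the sample grows.

We show that the relevant quantity is instead
\begin{equation}\label{eq:lambda}
\lambda=\sqrt{\ell}\,\Big(\sigma+\frac{\tau}{\sqrt n}\Big),\qquad \ell=\log(2m).
\end{equation}
When $\lambda\to0$, the correlations of arbitrary bounded images can be estimated on average over pairs and uniformly over rotations (Theorem \ref{thm:corr}). This holds even if no single pair can be aligned by itself. Our main result, Theorem \ref{thm:main}, deduces that $L$ can be recovered, even in Frobenius norm. Theorem \ref{thm:threshold} shows that its conditions are necessary, and Theorem \ref{thm:rates} gives the minimax rates when $m=1$.

The estimator for general $m$ is an exhaustive search. We give a polynomial-time version when $m$ is bounded or the images vary equicontinuously under rotation. We do not have one in general.

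Section 2 contains the theory and a comparison with the literature. Three probabilistic lemmas are proved in the Appendix.

\medskip\noindent\textbf{Notation.}
We write $\avg$ for the average over the indicated indices, which range over $\{1,\dots,n\}$ unless stated otherwise. The symbol $\circ$ is the entrywise product. Positive constants $c,C$ depend only on $\eps$ and $k$, which are fixed. Limits are taken as $n\to\infty$, and $p,\T,\sigma,\tau$ and the images may depend on $n$. Minimizers are chosen measurably.

\section{Theory}

\subsection{General approximation results}

The results of this subsection are deterministic. For two arrays indexed by $(i,j,O)$, let
\[
\Delta(c,c')=\avg_{i,j}\ \max_{O\in\T}|c_{ij}(O)-c'_{ij}(O)|.
\]
Let $\mathcal B$ be the set of $x=(x_1,\dots,x_n)\in(\R^p)^n$ with all $\|x_i\|\le1$, and put $c[x]_{ij}(O)=\ip{x_i}{Ox_j}$.

The distance $\Delta$ allows a separate rotation for every pair, so it is a maximum of about $(2m)^{n^2}$ linear functionals. We first show that $(2m)^{O(n)}$ functionals control it to any fixed accuracy. For an $np\times np$ matrix $M$ with $p\times p$ blocks $M_{ij}$, let
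\[
Q_M(x)=\frac1n\sum_{i\ne j}\ip{x_i}{M_{ij}x_j}.
\]
Let $\M_R$ consist of $0$ and all matrices
\[
M=A'(n\,\Id+A^\top A)^{-1}A^\top ,
\]
where $A$ and $A'$ have $n$ block rows and $r\le R$ block columns, the blocks of $A$ lie in $\pm\T^\top$, and those of $A'$ lie in $\pm\T\T^\top$. These two sets are the same for a group. We distinguish them because Lemma \ref{lem:reg} and Theorem \ref{thm:corr} hold for \emph{any} set $\T$ of $m$ matrices of operator norm at most $1$.

The sets $\M_R$ increase with $R$. Each block row of $A$ or $A'$ has operator norm at most $\sqrt R$. Hence
\begin{equation}\label{eq:MR}
\op{M_{ij}}\le R/n\quad(M\in\M_R),\qquad |\M_R|\le(R+1)(4m^3)^{nR}\le(2m)^{3nR}.
\end{equation}

\begin{lemma}\label{lem:reg}
For all $x,y\in\mathcal B$ and all integers $1\le R\le\sqrt n$,
\[
\Delta(c[x],c[y])\le\frac5{\sqrt R}+\max_{M\in\M_R}|Q_M(x)-Q_M(y)|.
\]
\end{lemma}

\begin{proof}
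Put $z_j=(x_j,y_j)$ and $z_i^-=(x_i,-y_i)$, and let matrices act on the two components separately. These vectors have norm at most $\sqrt2$, and
\[
c[x]_{ij}(O)-c[y]_{ij}(O)=\ip{z_i^-}{Oz_j}.
\]
Let $\Phi_r$ be the minimum, over $A_{jt}\in\pm\T^\top$ and $\phi_1,\dots,\phi_r\in\R^{2p}$, of
\begin{equation}\label{eq:ridge}
\avg_j\Big\|z_j-\sum_{t=1}^rA_{jt}\phi_t\Big\|^2+\sum_{t=1}^r\|\phi_t\|^2 .
\end{equation}
Since $\Phi_0\le2$ and $\Phi_{R+1}\ge0$, some $0\le r\le R$ satisfies $\Phi_r-\Phi_{r+1}\le2/R$. Fix a minimizer $(A,\phi)$ for this $r$, and let $u_j=z_j-\sum_tA_{jt}\phi_t$. The normal equations give
\[
\phi=(n\,\Id+A^\top A)^{-1}A^\top z .
\]

We first treat the residuals $u_j$. Take any $T_1,\dots,T_n\in\pm\T$ and put $v=\avg_jT_ju_j$. Append the block column $(T_j^\top)_j$ to $A$ and set $\phi_{r+1}=v/2$. This changes \eqref{eq:ridge} by
\[
-\|v\|^2+\tfrac14\avg_j\|T_j^\top v\|^2+\tfrac14\|v\|^2\le-\tfrac12\|v\|^2 .
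\]
Therefore $\|v\|\le2/\sqrt R$. For a given $i$, choose $T_j$ to maximize $\ip{z_i^-}{T_ju_j}$. We obtain
\[
\avg_j\max_O|\ip{z_i^-}{Ou_j}|=\ip{z_i^-}{v}\le3/\sqrt R\qquad\text{for every }i.
\]

For the remaining part of $z_j$, choose $A'_{it}\in\pm\T\T^\top$ to maximize $\ip{z_i^-}{A'_{it}\phi_t}$. For every $j$ and $O$,
\[
\Big|\Big\langle z_i^-,\,O\sum_tA_{jt}\phi_t\Big\rangle\Big|\le\sum_t\ip{z_i^-}{A'_{it}\phi_t}.
\]
The average over $i$ of the right side is
\[
\tfrac1n\ip{z^-}{A'\phi}=\tfrac1n\big(\ip{x}{Mx}-\ip{y}{My}\big),\qquad M=A'(n\,\Id+A^\top A)^{-1}A^\top\in\M_R,
\]
with $M=0$ if $r=0$. By \eqref{eq:MR}, removing the diagonal blocks of $M$ changes this by at most $2R/n\le2/\sqrt R$. Adding the two parts proves the lemma.
\end{proof}

\noindent\textbf{Comment.} The choice of $r$ is the energy increment argument of the weak regularity lemma \cite{FK,LS}. Writing a vector as a sum of a few transformed templates is reminiscent of profile decompositions \cite{Gerard}. The penalty in \eqref{eq:ridge} bounds the blocks of $M$, which is what the noise analysis needs.

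\medskip
To pass from correlations to connections, we measure the stability of the optimal rotations by
\[
\kappa(\eta)=\avg_{i,j}\ \max\big\{\|\rho(O)-G_{ij}\|_F^2:\ d_{ij}^2(O)\le d_{ij}^2+\eta\big\}.
\]
Suppose we are given estimates $\hat c_{ij}(O)$ and $\hat e_i$ in $[-1,1]$. Let $\hat O_{ij}$ maximize $\hat c_{ij}(\cdot)$, let $\hat c_{ij}$ be the maximum, and define
\begin{equation}\label{eq:Lhat}
\hat w_{ij}=e^{(2\hat c_{ij}-\hat e_i-\hat e_j)/\eps},\qquad \hat G_{ij}=\rho(\hat O_{ij}),\qquad \hat L=L(\hat W,\hat G).
\end{equation}

\begin{lemma}\label{lem:CGL}
Let $\Delta=\Delta(\hat c,c)$. For all $0<\eta\le1$ and $|b|\le1$,
\begin{align}
\avg_{i,j}\|\hat G_{ij}-G_{ij}\|_F^2&\le\kappa(\eta)+16k\Delta/\eta,\label{eq:conn}\\
\|\hat L-L\|_F^2&\le C\Big(\kappa(\eta)+\Delta/\eta+\avg_i|\hat e_i-e_i-b|\Big).\notag
\end{align}
\end{lemma}

\begin{proof}
Let $\Delta_{ij}=\max_O|\hat c_{ij}(O)-c_{ij}(O)|$. Then $|\hat c_{ij}-c_{ij}|\le\Delta_{ij}$ and $d_{ij}^2(\hat O_{ij})\le d_{ij}^2+4\Delta_{ij}$. The fraction of pairs with $4\Delta_{ij}>\eta$ is at most $4\Delta/\eta$, and always $\|\hat G_{ij}-G_{ij}\|_F^2\le4k$. This proves \eqref{eq:conn}.

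The matrix $L$ is unchanged if $w_{ij}$ is replaced by $w'_{ij}=e^{-2b/\eps}w_{ij}$. All $w'_{ij}$ and $\hat w_{ij}$ lie in $[c,C]$, so
\[
\avg_{i,j}(\hat w_{ij}-w'_{ij})^2\le C\Big(\Delta+\avg_i|\hat e_i-e_i-b|\Big).
\]
Let $P_{ij}=w'_{ij}/\sum_{l\ne i}w'_{il}$, and define $\hat P_{ij}$ from $\hat W$ in the same way. Then $P_{ij}\le C/n$ and
\[
|\hat P_{ij}-P_{ij}|\le\frac Cn\Big(|\hat w_{ij}-w'_{ij}|+\avg_l|\hat w_{il}-w'_{il}|\Big).
\]
Square and sum the blocks
\begin{equation}\label{eq:split}
\hat P_{ij}\hat G_{ij}-P_{ij}G_{ij}=(\hat P_{ij}-P_{ij})\hat G_{ij}+P_{ij}(\hat G_{ij}-G_{ij})
\end{equation}
to conclude.
\end{proof}

The energies can be deduced from the correlations when most images have near neighbors. This idea is due to Li, Kluger and Landa \cite{LKL}, who find the neighbors by linear assignment. We use a linear program that tolerates errors which are small only on average. Let
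\[
\omega_J=\min\sum_U\frac{|U|}n\avg_{i,j\in U}d_{ij}^2,
\]
where the minimum is over partitions of $\{1,\dots,n\}$ into at most $J$ classes $U$.

\begin{lemma}\label{lem:LP}
Let $\beta>0$, and let $\hat e$ minimize
\[
\avg_ix_i+\beta\avg_{i,j}(2\hat c_{ij}-x_i-x_j)_+\qquad\text{over }x\in[0,1]^n.
\]
Then, for every $J$,
\[
\avg_i|\hat e_i-e_i|\le8\beta\Delta(\hat c,c)+2\omega_J+4J/\beta.
\]
\end{lemma}

\begin{proof}
Put $u=\hat e-e$ and $v_{ij}=(2c_{ij}-\hat e_i-\hat e_j)_+=(-d_{ij}^2-u_i-u_j)_+\in[0,2]$. Replacing $\hat c$ by $c$ changes the objective by at most $2\beta\Delta$, and $2c_{ij}\le e_i+e_j$. Comparing $\hat e$ with $e$ therefore gives
\begin{equation}\label{eq:LP}
\avg_iu_i+\beta\avg_{i,j}v_{ij}\le4\beta\Delta .
\end{equation}
For bounded i.i.d.\ variables $X,X'$ we have the classical identity
\[
\E|X+X'|-\E|X-X'|=2\int_0^\infty\big(\Prob(X>t)-\Prob(X<-t)\big)^2\,dt\ \ge0 .
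\]
Since $2|X|\le|X+X'|+|X-X'|$, it follows that $\E|X|\le\E|X+X'|$. Apply this to $u_i$ with $i$ uniform in a class $U$. Because $(-u_i-u_j)_+\le d_{ij}^2+v_{ij}$, we get
\[
\avg_{i\in U}|u_i|\le2\avg_{i\in U}u_i+2\avg_{i,j\in U}d_{ij}^2+2\bar v_U,\qquad \bar v_U=\avg_{i,j\in U}v_{ij}.
\]
Multiply by $\pi_U=|U|/n$ and sum over the classes. Considering $\pi_U\ge1/\beta$ and $\pi_U<1/\beta$ separately shows that $\pi_U\bar v_U\le\beta\pi_U^2\bar v_U+2/\beta$. Also $\sum_U\pi_U^2\bar v_U\le\avg_{i,j}v_{ij}$. Now apply \eqref{eq:LP}.
\end{proof}

\subsection{Noise and the rotationally invariant distance}

\paragraph{Assumption N.} The $N_i$ are independent. There are positive semidefinite matrices $\Sigma_i$ with $\op{\Sigma_i}\le\sigma^2$ and $\|\Sigma_i\|_F\le\tau$ such that
\[
\E e^{\ip u{N_i}}\le e^{u^\top\Sigma_iu/2}\qquad\text{for all }u\in\R^p.
\]

The $\Sigma_i$ may be unknown and may have different traces. The pixels of one noise vector may be dependent.

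Our estimator is of minimum distance type, in the spirit of \cite{Yatracos}. Let $\hat S$ minimize over $\mathcal B$ the function
\[
\mathcal D(x)=\min_{1\le R\le\sqrt n}\Big\{\frac5{\sqrt R}+\max_{M\in\M_R}|Q_M(x)-Q_M(I)|\Big\}.
\]
It has no tuning parameter and uses no information about the noise.

\begin{theorem}\label{thm:corr}
Under Assumption N, for every $S\in\mathcal B$,
\[
\E\,\Delta(c[\hat S],c[S])\le C\zeta,\qquad\text{where }\zeta=(\lambda+1/n)^{1/4}.
\]
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:reg} with the smaller of the two values of $R$ that attain $\mathcal D(\hat S)$ and $\mathcal D(S)$. Since the sets $\M_R$ are nested,
\[
\Delta(c[\hat S],c[S])\le\mathcal D(\hat S)+\mathcal D(S)\le2\mathcal D(S).
\]
By \eqref{eq:MR}, Lemma \ref{lem:quad} applies to the matrices $M/R$, $M\in\M_R$, with $t=4R\ell$. Using $\sigma^2\ell\le\lambda^2$, we find
\[
\E\mathcal D(S)\le5R^{-1/2}+C(R^{3/2}\lambda+R^2\lambda^2)\qquad(1\le R\le\sqrt n).
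\]
If $\zeta\le1$, take $R=\lfloor\zeta^{-2}\rfloor$. Otherwise use $\Delta\le2$.
\end{proof}

The theorem does not say that $\hat S$ is close to $S$. Only the correlations are recovered.

\paragraph{A polynomial-time alternative.}
Let $\mathcal K$ be the set of $n\times n$ matrices $(\ip{u_i}{v_j})_{i,j}$ with $\|u_i\|,\|v_j\|\le1$ in a Hilbert space. These are the off-diagonal blocks of positive semidefinite $2n\times2n$ matrices with diagonal at most $1$. Every $B\in\mathcal K$ has entries in $[-1,1]$ and nuclear norm at most $n$. It also satisfies $\op{B\circ X}\le\op X$ for all $X$, by Schur's classical bound.

The matrix $B(O)=(c_{ij}(O))_{i,j}$ lies in $\mathcal K$. Let $\widetilde B(O)=(\ip{I_i}{OI_j}1_{i\ne j})_{i,j}$, and let $\hat B(O)$ be a point of $\mathcal K$ closest to $\widetilde B(O)$ in operator norm. Finding it is a semidefinite program.

\begin{proposition}\label{prop:SDP}
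Suppose that Assumption N holds and that $\lambda_0=\sigma+\tau/\sqrt n+1/n\le1$. Then
\begin{equation}\label{eq:SDP}
\E\op{\hat B(O)-B(O)}\le Cn\lambda_0\qquad\text{for each }O\in\T.
\end{equation}
Let $\pi$ map $\T$ to a subset with $m_0$ elements, and put $\hat c_{ij}(O)=\hat B(\pi(O))_{ij}$. Then
\[
\E\,\Delta(\hat c,c)\le\avg_j\max_O\|OS_j-\pi(O)S_j\|+C\sqrt{m_0\lambda_0}.
\]
\end{proposition}

\begin{proof}
Let $X$ be $\widetilde B(O)-B(O)$ with its diagonal set to zero. Then
\[
\op{\hat B-B}\le2\op{\widetilde B-B}\le2\op X+2.
\]
We have $\op X\le2\max u^\top Xv$, where $u$ and $v$ range over a $1/4$-net of the unit sphere with at most $9^n$ points. Moreover $u^\top Xv=n(Q_M(I)-Q_M(S))$ for $M_{ij}=u_iv_jO$. Lemma \ref{lem:quad} with $t=6$ gives \eqref{eq:SDP}.

As in \cite{Chatterjee}, the bound on the nuclear norm yields $\|\hat B-B\|_F^2\le2n\op{\hat B-B}$. To finish, bound the square of the maximum over the $m_0$ rotations by the sum of squares, and use the Cauchy--Schwarz inequality.
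\end{proof}

If $m$ is bounded, take $\pi(O)=O$. If instead $\|OS_j-O'S_j\|$ is bounded by a fixed modulus of continuity applied to $\|\rho(O)-\rho(O')\|_F$, let $\pi$ round to a net whose mesh tends to zero slowly enough. In both cases $\E\Delta\to0$ as soon as $\sigma+\tau/\sqrt n\to0$.

\subsection{Consequences for CGL algorithms}

Assumptions A0--A1 of \cite{EKW} ask for $\delta>0$ and a function $g$ with $g(0+)=0$, both independent of $n$, with the following property. For all $i\ne j$ and $\eta<\delta$, every $O$ with $d_{ij}^2(O)\le d_{ij}^2+\eta$ has $\rho(O)$ within $g(\eta)$ of $G_{ij}$. We need this only on average.

\paragraph{Assumption A.} $\lim_{\eta\to0}\limsup_{n}\kappa(\eta)=0$.

\medskip
Some condition of this kind is unavoidable, since $G$ does not change when all the images are multiplied by an arbitrarily small positive number. For the energies, any one of the following three conditions suffices.

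\begin{description}
\item[E1.] $N_i\sim\mathcal N(0,\Sigma_i)$, the $\Sigma_i$ have equal traces, and $\tau\to0$.
\item[E2.] The norms $\|S_i\|$ are equal to one another.
\item[E3.] $\lim_{J\to\infty}\limsup_n\omega_J=0$.
\end{description}

E1 follows from the hypotheses of \cite{EKW}. E3 holds if, for each $\eta>0$, the images can be covered by a bounded number of balls of radius $\eta$ in the rotationally invariant distance. It thus holds for samples from a fixed compact manifold, mapped into $\R^p$ with a bounded Lipschitz constant.

Let $\hat L$ be given by \eqref{eq:Lhat} with $\hat c=c[\hat S]$ and the following energies. Under E1, $\hat e_i$ is $\|I_i\|^2-\avg_j\|I_j\|^2$, clipped to $[-1,1]$. Under E2, $\hat e_i=0$. Under E3, $\hat e$ is given by Lemma \ref{lem:LP} with $\beta=\zeta^{-1/2}$. Only the last case requires knowing the bounds $\sigma$ and $\tau$.

\begin{theorem}\label{thm:main}
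Suppose that Assumptions N and A hold, together with one of E1, E2, E3. If
\[
\sqrt{\log(2m)}\,\Big(\sigma+\frac\tau{\sqrt n}\Big)\to0,
\]
then $\E\|\hat L-L(W,G)\|_F^2\to0$. More precisely, for all $0<\eta\le1$ and $J\ge1$,
\[
\E\|\hat L-L(W,G)\|_F^2\le C\Big(\kappa(\eta)+\frac\zeta\eta+\xi\Big),\qquad
\xi=\begin{cases}\sigma+\tau&\text{under E1},\\0&\text{under E2},\\ J\sqrt\zeta+\omega_J&\text{under E3}.\end{cases}
\]
\end{theorem}

\begin{proof}
Combine Theorem \ref{thm:corr} and Lemma \ref{lem:CGL}, taking $b=-\avg_je_j$ under E1 and E2, and $b=0$ under E3. It remains to show that $\E\avg_i|\hat e_i-e_i-b|\le C\xi$.

Under E1, $\|I_i\|^2$ has mean $e_i+\tr\Sigma_1$ and variance at most $4\sigma^2+2\tau^2$. Clipping can only reduce the error, since $e_i+b\in[-1,1]$. Under E2 the error is zero. Under E3, apply Lemma \ref{lem:LP} and Theorem \ref{thm:corr}. For the convergence, let $n\to\infty$ first, and then $\eta\to0$ and $J\to\infty$.
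\end{proof}

The same proof applies to the polynomial-time estimate of Proposition \ref{prop:SDP}, with $\zeta$ replaced by the bound on $\E\Delta$ given there.

\paragraph{Magnitude of noise: two examples.}
Take $N_i\sim\mathcal N(0,p^{-\alpha}\Id)$, $n\asymp p^\nu$ with $\nu>0$, and $m\le p$. Condition \eqref{eq:G1} requires $\alpha>1/2$. Under E2 or E3, we require $\alpha>\max\{0,(1-\nu)/2\}$. For $n\ge p$, the tolerated noise energy $\E\|N_i\|^2$ therefore rises from about $\sqrt p$ to about $p$.

Next take $N_i=t_iZ_i$, with independent bounded scalars $t_i$ and independent $Z_i\sim\mathcal N(0,\Sigma)$. This is the elliptical model for which \cite{EKW} expect their method to fail. It satisfies Assumption N, so Theorem \ref{thm:main} covers it under E2 or E3.

\paragraph{The doubly stochastic normalization.}
A symmetric matrix $W$ with positive entries has a unique doubly stochastic scaling $P=DWD$ with $D$ positive and diagonal \cite{Sinkhorn}. Let $L_{\rm ds}(W,G)$ have blocks $P_{ij}G_{ij}$. This normalization was proposed as a remedy for heteroskedastic noise in \cite{LCK}. It does not depend on the energies, so none of E1--E3 is needed.

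\begin{corollary}
Under Assumption N, let $\hat W,\hat G$ be given by \eqref{eq:Lhat} with $\hat c=c[\hat S]$ and $\hat e=0$. Then, for all $0<\eta\le1$,
\[
\E\|L_{\rm ds}(\hat W,\hat G)-L_{\rm ds}(W,G)\|_F^2\le C\big(\kappa(\eta)+\zeta/\eta\big).
\]
\end{corollary}

\begin{proof}
Both $(c_{ij})$ and $(\hat c_{ij})$ are symmetric, because $\T$ is a group. Write $nP_{ij}=e^{y_{ij}}$ with $y_{ij}=2c_{ij}/\eps+f_i+f_j$, and likewise for $\hat P$.

The equations $e^{-f_i}=\avg_je^{2c_{ij}/\eps+f_j}$ show that each $e^{f_i}$ is within a factor $e^{2/\eps}$ of $1/F$, where $F=\avg_je^{f_j}$. Averaging over $i$ shows that $F^2$ is within the same factor of $1$. Thus $|y_{ij}|\le C$, and similarly $|\hat y_{ij}|\le C$. Since the rows and columns of $\hat P-P$ sum to zero,
\[
\|\hat P-P\|_F^2\le C\avg_{i,j}(e^{\hat y_{ij}}-e^{y_{ij}})(\hat y_{ij}-y_{ij})
=\frac{2C}\eps\avg_{i,j}(e^{\hat y_{ij}}-e^{y_{ij}})(\hat c_{ij}-c_{ij}).
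\]
The right side is at most a constant times $\Delta(\hat c,c)$. Conclude with \eqref{eq:conn}, \eqref{eq:split} and Theorem \ref{thm:corr}.
\end{proof}

\paragraph{The estimator of El Karoui and Wu.}
The factor $\log n$ in \eqref{eq:G1} can be removed without changing their estimator.

\begin{proposition}\label{prop:plugin}
Suppose that Assumption N holds with $N_i\sim\mathcal N(0,\Sigma_i)$ and equal traces. If $u=\sqrt\ell\,(\sigma+\tau)\le c$, then for all $\eta>0$,
\[
\E\|L_0(\widetilde W,\widetilde G)-L_0(W,G)\|_F^2\le C\big(u^2+\kappa(\eta)+u/\eta\big).
\]
When $m=1$, the bound is $Cu^2$.
\end{proposition}

\begin{proof}
For $i\ne j$, let $X_{ij}=\max_O\big|\|I_i-OI_j\|^2-d_{ij}^2(O)-2\tr\Sigma_1\big|$. By \cite[Lemma 1]{LM}, a vector $Y\sim\mathcal N(0,\Sigma)$ satisfies
\[
\Prob\Big(\big|\|Y\|^2-\tr\Sigma\big|>2\|\Sigma\|_F\sqrt x+2\op\Sigma\,x\Big)\le2e^{-x}.
\]
Apply this to $Y=N_i-ON_j$. The cross term $2\ip{S_i-OS_j}{Y}$ is Gaussian with variance at most $32\sigma^2$. A union bound over $O$ gives $\Prob(X_{ij}>Cu(1+s))\le4e^{-s}$ for all $s\ge0$. Hence $a_{ij}=e^{X_{ij}/\eps}-1$ satisfies $\E a_{ij}^4\le Cu^4$ when $u\le c$.

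Let $P$ and $\widetilde P$ be the normalized clean and noisy weights. For some $Y_{ij}$ with $|Y_{ij}|\le X_{ij}/\eps$,
\[
\widetilde P_{ij}=P_{ij}e^{Y_{ij}}/V_i,\qquad V_i=\sum_{l\ne i}P_{il}e^{Y_{il}}.
\]
Put $\bar a_i=\sum_{l\ne i}P_{il}a_{il}$. Then $V_i\le1+\bar a_i$, and $1/V_i\le1+\bar a_i$ by Jensen's inequality. So $|1/V_i-1|\le\bar a_i$, and
\[
|\widetilde P_{ij}/P_{ij}-1|\le a_{ij}+\bar a_i+a_{ij}\bar a_i.
\]
It follows that $\sum_{i\ne j}\E(\widetilde P_{ij}-P_{ij})^2\le Cu^2$.

The noisy optimal rotation minimizes $d^2_{ij}(\cdot)$ to within $2X_{ij}$, and $\Prob(2X_{ij}>\eta)\le Cu/\eta$. Conclude with \eqref{eq:split}. When $m=1$, the second term of \eqref{eq:split} vanishes.
\end{proof}

\subsection{Where robustness ends}

In this subsection the noise is white, $N_i\sim\mathcal N(0,\sigma^2\Id)$, so $\tau=\sigma^2\sqrt p$. The level $\sigma>0$ is known, and $n,p\to\infty$.

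We assume that the grid is \emph{free}: $\rho$ is injective, $\T$ consists of permutation matrices, and no $O\ne\Id$ fixes a pixel. Then $m\le p$, and $\tr O=0$ for $O\ne\Id$. The planar polar grids of \cite{EKW} are free, and the case $m=1$ is included.

We say that $L$ is \emph{recoverable} on a class of sequences of clean datasets if some sequence of estimators satisfies $\op{\hat L-L}\to0$ in probability for every member of the class. Let $\mathcal C$ be the class of \cite{EKW}, that is, all sequences with $S\in\mathcal B$ that satisfy A0--A1.

\begin{theorem}\label{thm:threshold}\leavevmode
\begin{enumerate}
\item[(a)] $L$ is recoverable on $\mathcal C$ if and only if
\[
\sigma^2\sqrt p\to0\quad\text{and}\quad\sigma^2\sqrt{p\log(2m)/n}\to0.
\]
\item[(b)] On the subclass of $\mathcal C$ where E2 holds, $L$ is recoverable if and only if
\[
\sigma^2\log(2m)\to0\quad\text{and}\quad\sigma^2\sqrt{p\log(2m)/n}\to0.
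\]
The same is true of the subclass where E3 holds, and of the subclass where both hold.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:rates}
Let $m=k=1$, let $n$ and $p$ be large enough in terms of $\eps$, and let $\sigma\ge1/n$. Let $\mathcal B_=\subset\mathcal B$ consist of the datasets with equal norms. Up to constants depending on $\eps$,
\begin{align*}
\inf_{\hat L}\sup_{S\in\mathcal B}\E\op{\hat L-L}&\asymp\min\{1,\ \sigma+\sigma^2\sqrt p\},\\
\inf_{\hat L}\sup_{S\in\mathcal B_=}\E\op{\hat L-L}&\asymp\min\{1,\ \sigma+\sigma^2\sqrt{p/n}\}.
\end{align*}
Both rates are attained in polynomial time.
\end{theorem}

For the lower bounds we put a prior on the clean data and on some auxiliary labels. A prime denotes a draw from the posterior given $I$, conditionally independent of the truth. Since $(L,I)$ and $(L',I)$ have the same law, every estimator satisfies
\begin{equation}\label{eq:replica}
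\Prob(\op{\hat L-L}\ge t)\ge\tfrac12\Prob(\op{L-L'}\ge2t).
\end{equation}
If the prior gives probability $1-o(1)$ to a set of datasets, then some member of that set obeys the same lower bound up to $o(1)$. We write $\mathbf b_1,\mathbf b_2$ for the first two coordinate vectors.

\begin{proof}[Proof of Theorem \ref{thm:rates}]
\emph{Upper bounds.} When the stated rate exceeds a small constant, the estimator $0$ attains it. Otherwise, the first bound follows from Proposition \ref{prop:plugin}, because $\op{L-L_0(W,G)}\le C/n$ and $1/n\le\sigma$.

For the second, let $B=B(\Id)$ and $\hat B=\hat B(\Id)$. Let $K$ and $\hat K$ be the entrywise exponentials of $2B/\eps$ and $2\hat B/\eps$. On $\mathcal B_=$, $W$ is a multiple of $K$, so $L=D^{-1}K$ with $D_{ii}=\sum_{j\ne i}K_{ij}$. Define $\hat L=\hat D^{-1}\hat K$ in the same way. Since $B,\hat B\in\mathcal K$, telescoping shows that their $r$th entrywise powers differ by at most $r\op{\hat B-B}$ in operator norm. Hence
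\[
\op{\hat K-K}\le Cn\delta,\qquad\text{where }\delta=\op{\hat B-B}/n.
\]
Applying $\hat K-K$ to the all-ones vector gives $\|\hat D-D\|_F\le C(n\delta+1)\sqrt n$. The entries of $K$ and $\hat K$ lie in $[c,C]$, so
\[
\op{\hat L-L}\le\op{\hat D^{-1}(\hat K-K)}+\|(\hat D^{-1}-D^{-1})K\|_F\le C(\delta+1/n).
\]
Now use \eqref{eq:SDP}.

\emph{Lower bounds.} We apply Lemma \ref{lem:labels} to three priors. In each, the $z_j$ are independent uniform signs, and the lemma's constant $C_0$ depends only on $\eps$. This fixes the lemma's constant $\vartheta$. We then choose $c_1\le1/100$ small enough in terms of $\vartheta$.

(P1) Let $a\le c_1\min\{1,\sigma\}$. Let $U$ be the first $\lfloor n/2\rfloor$ indices and $V$ the others. Put $S_i=\mathbf b_1$ for $i\in U$, and $S_j=az_j\mathbf b_1+\sqrt{1-a^2}\,\mathbf b_2$ for $j\in V$. Then
\[
w_{ij}=e^{-2/\eps}\big(\cosh(2a/\eps)+z_j\sinh(2a/\eps)\big)\qquad(i\in U,\ j\in V).
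\]
So hypothesis (i) of the lemma holds with $s=a$. The quantity in hypothesis (ii) is the total variation distance between $\mathcal N(a,\sigma^2)$ and $\mathcal N(-a,\sigma^2)$. It is at most $a/\sigma\le c_1$.

(P2) Let $a^2\le c_1\min\{1,\tau/\sqrt n\}$. Put $S_i=z_i\theta$ with $\theta\sim\mathcal N(0,a^2\Id/p)$, and let $U=V=\{1,\dots,n\}$. With probability $1-o(1)$ we have $a^2/2\le\|\theta\|^2\le2a^2$. Also
\[
w_{ij}=1-\beta_0+\beta_0z_iz_j,\qquad\beta_0=\tfrac12\big(1-e^{-4\|\theta\|^2/\eps}\big).
\]
So (i) holds with $s=a^2$. Hypothesis (ii) follows from Lemma \ref{lem:genie} with $\Gamma=\{\pm\Id\}$, since $q\le a^4n/\tau^2\le c_1^2$.

(P3) Let $a^2\le c_1\min\{1,\tau\}$. Put $S_i=\mathbf b_1/2+y_i\theta_i$, where $y_i=(1+z_i)/2$ and the $\theta_i$ are independent and uniform on $\{\pm a/\sqrt p\}^p$. Again let $U=V=\{1,\dots,n\}$. With $f_i=e^{-a^2y_i/\eps}$,
\[
w_{ij}=f_if_j\,e^{2y_iy_j\ip{\theta_i}{\theta_j}/\eps}=f_if_j+H_{ij},\qquad\E\|H\|_F^2\le Ca^4(n^2/p+n).
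\]
Since $f_j$ is affine in $z_j$ with slope $-(1-e^{-a^2/\eps})/2$, hypothesis (i) holds with $s=a^2$. The quantity in (ii) is the total variation distance between the two conditional laws of $I_j$ given $z_j$. Their $\chi^2$ divergence is
\[
\E e^{\ip{\theta_1}{\theta_2}/\sigma^2}-1=\cosh^p\!\big(a^2/(p\sigma^2)\big)-1\le e^{a^4/(2\tau^2)}-1\le c_1^2,
\]
so (ii) holds.

By \eqref{eq:replica}, under each prior every estimator has error at least $cs$ with probability at least $3/8-o(1)$. Take $a$ as large as allowed. Priors (P1) and (P3) give the lower bound on $\mathcal B$. Priors (P1) and (P2) give it on $\mathcal B_=$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
The conditions in (b) say that $\lambda\to0$. Since $m\le p$, those in (a) say that $\lambda\to0$ and $\tau\to0$. Sufficiency thus follows from Theorem \ref{thm:main}. For necessity it is enough to construct hard datasets along a subsequence, since at the other values of $n$ we may take all $S_i=\mathbf b_1$.

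\emph{Necessity in (b).} Pass to a subsequence on which $\lambda\ge\lambda_*>0$, and on which either $m=1$ throughout or $m\ge2$ throughout. If $m=1$, then along a further subsequence we may use (P1) or (P2) with a fixed $a>0$. These datasets have equal norms and at most three distinct images, so E2 and E3 hold.

Suppose that $m\ge2$. Put $S_i=h_i\theta$, where the $h_i$ are independent and uniform in $\T$, $\theta\sim\mathcal N(0,a^2\Id/p)$, and $a\le1/2$ is fixed. By \eqref{eq:mgf} with $\beta=1/16$,
\[
\Prob\big(\ip\theta{h\theta}>a^2/4\big)\le e^{-p/128}\qquad(h\ne\Id).
\]
So with probability $1-o(1)$ we have $a^2/2\le\|\theta\|^2\le1$, and $d_{ij}^2(O)\ge a^2/2$ whenever $O\ne h_ih_j^{-1}$. On this event A0--A1 hold with $\delta=a^2/2$. The images lie on one orbit, so E2 and E3 hold too. Almost surely,
\[
L_{ij}=\rho(h_i)\rho(h_j)^\top/(n-1).
\]

At least one of $\sigma^2\ell$ and $\tau^2\ell/n$ is at least $\lambda_*^2/4$. Hence Lemma \ref{lem:genie} applies to $\Gamma=\T$ with $\gamma=8a^2/\lambda_*^2$, which is as small as we wish when $a$ is small. Let $\Pi=\avg_{h\in\T}\rho(h)$. This is the projection onto the vectors fixed by $\rho(\T)$, so $\tr\Pi\le k-1$.

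Fix $i\ne j$ and put $Y=\rho(h_i'h_j'^{-1}h_j)$, so that $\|G_{ij}-G'_{ij}\|_F=\|\rho(h_i)-Y\|_F$ and $\tr(\Pi Y^\top)=\tr\Pi$. Given $I$ and $(h_l)_{l\ne i}$, the matrix $Y$ is independent of $h_i$. Applying Lemma \ref{lem:genie} to each entry of $(\rho-\Pi)/2$ gives
\[
\E\|G_{ij}-G_{ij}'\|_F^2=2k-2\,\E\tr\big(\rho(h_i)Y^\top\big)\ge2k-2\tr\Pi-12k^2\sqrt\gamma\ge1
\]
for small $a$. Thus $\|L-L'\|_F^2$ has mean at least $1$. It is at most $8k$, so it is at least $1/2$ with probability at least $1/(16k)$. Because $L-L'$ has rank at most $2k$, on that event $\op{L-L'}\ge(4k)^{-1/2}$. Now apply \eqref{eq:replica}.

\emph{Necessity in (a).} By (b) we must have $\lambda\to0$. Suppose that $\tau$ stays bounded below along a subsequence, and use (P3) with a fixed $a\le1/10$. For $O\ne\Id$, the vectors $\mathbf b_1$ and $O\mathbf b_1$ are orthogonal. Hence
\[
d_{ij}(\Id)\le\tfrac15,\qquad d_{ij}(O)\ge\tfrac1{\sqrt2}-\tfrac15>\tfrac12 .
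\]
So A0--A1 hold, all $G_{ij}=\Id$, and $W$ is the same as for $m=1$. The lower bound from (P3) therefore applies.
\end{proof}

\paragraph{Comparison with earlier and later work.}
The closest earlier result is that of \cite{EKW}, which builds on \cite{EK}. Theorem \ref{thm:main} applies whenever it does, and also covers every white noise level at which recovery on their class is possible.

Later work treats the steerable graph Laplacian \cite{LSh} and heteroskedastic noise without a connection \cite{LCK,LC,LKL}. Those analyses need the individual products $\ip{N_i}{N_j}$ to be small, which for white noise means $\sigma^2\sqrt p\to0$. Theorem \ref{thm:threshold} shows that this barrier is real on $\mathcal C$, and prior (P3) shows that it comes from the energies. It disappears under E2 or E3.

Ding and Wu \cite{DW} describe the spectrum of the noisy graph Laplacian when $n\asymp p$ and the signal has fixed rank. Tong, Wang and Wang \cite{TWW} pass the barrier by principal component analysis and obtain bounds that are uniform in $i$. They assume low rank and a singular value gap, and have no connection.

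The separate terms of $\lambda$ are known from more special models. The scale $\sigma^2\sqrt{p/n}$, and the use of Gram matrices without their diagonal, appear in Gaussian mixture clustering \cite{Ndaoud,AFW}. For cyclic shifts of one Gaussian signal, Romanov, Bendory and Ordentlich \cite{RBO} find a phase transition at $\sigma^{-2}=2\log p$ in our units. A factor $\log m$ also occurs in synchronization over finite groups \cite{PWBM}. Our results show that arbitrary bounded images are no harder, as far as the correlations are concerned, than a single orbit.

\paragraph{What is not proved.}
We do not claim that the exponent $1/4$ in Theorem \ref{thm:corr} is optimal, and we do not treat shrinking bandwidths. We also do not know whether the threshold can be reached in polynomial time for large $m$ without regularity under rotation. Computational lower bounds for multi-frequency synchronization \cite{KBK,ZLi} suggest that it may not be.

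\appendix
\section{Technical results}

\subsection{Quadratic forms in the noise}

The following lemma uses the decoupling proof of the Hanson--Wright inequality \cite{RV}. Since the diagonal blocks are absent, no independence between pixels is needed.

\begin{lemma}\label{lem:quad}
Suppose that Assumption N holds and $S\in\mathcal B$. Let $\M$ be a family of block matrices with $\sum_{i,j}\op{M_{ij}}^2\le1$ for each $M\in\M$, and with $\log(2|\M|)\le nt$. Then
\[
\E\max_{M\in\M}|Q_M(I)-Q_M(S)|\le C\big(\sigma\sqrt t+\tau\sqrt{t/n}+\sigma^2t\big).
\]
\end{lemma}

\begin{proof}
We may set the diagonal blocks to zero. Then $\op M\le1$, and
\[
n\big(Q_M(I)-Q_M(S)\big)=\ip{(M+M^\top)S}{N}+Y_M,\qquad Y_M=\ip N{MN}.
\]
The first term is sub-Gaussian with variance proxy $4n\sigma^2$. The expected maximum of its absolute value is therefore at most $Cn\sigma\sqrt t$.

For a uniformly random subset $U$ of $\{1,\dots,n\}$, we have $Y_M=4\E_U\ip{N_U}{M_{U,U^c}N_{U^c}}$. Fix $U$, and let $\Sigma_U$ be block diagonal with blocks $\Sigma_i$, $i\in U$. Put $F=\Sigma_U^{1/2}M_{U,U^c}\Sigma_{U^c}^{1/2}$. Then $\op F\le\sigma^2$. Also $\|F\|_F\le\tau$, because
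\[
\tr(\Sigma_iM_{ij}\Sigma_jM_{ij}^\top)\le\tau^2\op{M_{ij}}^2.
\]
By Assumption N, replacing $N_U$ and then $N_{U^c}$ by Gaussian vectors with covariances $\Sigma_U$ and $\Sigma_{U^c}$ can only increase the moment generating function of the bilinear form. So for $|s|\le1/(6\sigma^2)$,
\[
\E e^{4s\ip{N_U}{M_{U,U^c}N_{U^c}}}\le\det(\Id-16s^2F^\top F)^{-1/2}\le e^{16s^2\tau^2}.
\]
By Jensen's inequality, $\E e^{sY_M}$ obeys the same bound. Hence
\[
\E\max_M|Y_M|\le nt/s+16s\tau^2\qquad\text{for }0<s\le1/(6\sigma^2).
\]
Choose $s=\min\{\sqrt{nt}/(4\tau),\,1/(6\sigma^2)\}$ and divide by $n$.
\end{proof}

\subsection{Two lemmas for the lower bounds}

Let $Z\sim\mathcal N(0,\Id_p)$, let $h$ be orthogonal, and let $0\le\beta\le1/4$. Diagonalize $(h+h^\top)/2$ and use $0\le-\log(1-x)-x\le x^2$ for $|x|\le1/2$. This gives
\begin{equation}\label{eq:mgf}
\big|\log\E e^{\beta\ip Z{hZ}}-\beta\tr h\big|\le2\beta^2p .
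\end{equation}
The next lemma is a conditional form of the standard second moment method.

\begin{lemma}\label{lem:genie}
Let $\Gamma$ be a group of orthogonal $p\times p$ matrices with $2\le|\Gamma|\le p$ and $\tr h=0$ for $h\ne\pm\Id$. Let $I_i=h_i\theta+N_i$, where the $h_i$ are uniform in $\Gamma$, $\theta\sim\mathcal N(0,a^2\Id/p)$, $N_i\sim\mathcal N(0,\sigma^2\Id)$, and all are independent. Suppose that, for some $\gamma\le1/4$,
\[
q:=\min\Big\{\frac{a^2}{\sigma^2},\ \frac{a^4n}{p\sigma^4}\Big\}\le\gamma\log|\Gamma| .
\]
Then every $f:\Gamma\to[-1,1]$ with mean zero satisfies
\[
\E\big|\E[f(h_i)\mid I,(h_j)_{j\ne i}]\big|\le3\sqrt\gamma.
\]
\end{lemma}

\begin{proof}
Condition on $(I_j,h_j)_{j\ne i}$. Then $\theta$ is Gaussian with some mean $\mu$ and a deterministic covariance $v\,\Id$. Unconditionally, $\mu\sim\mathcal N(0,\nu\,\Id)$ with
\[
\nu=\frac{(a^2/p)^2}{a^2/p+\sigma^2/(n-1)}\le\frac{q\sigma^2}p .
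\]
Given also $h_i=h$, the law of $I_i$ is $P_h=\mathcal N(h\mu,s^2\Id)$, where $s^2=\sigma^2+v$. Let $P_0=\mathcal N(0,s^2\Id)$. The quantity to be bounded is
\[
\E_\mu\int\Big|\avg_{h\in\Gamma}f(h)\frac{dP_h}{dP_0}\Big|\,dP_0 .
\]
Put $\psi(h)=\E e^{\ip\mu{h\mu}/s^2}$. By the Cauchy--Schwarz inequality, and since $f$ has mean zero, the square of this quantity is at most
\[
\avg_{h,h'\in\Gamma}f(h)f(h')\,\psi(h^{-1}h')\le\avg_{h\in\Gamma}|\psi(h)-1|.
\]
Apply \eqref{eq:mgf} with $\beta=\nu/s^2\le q/p\le1/4$. For $h=\pm\Id$ we get $|\log\psi(h)|\le2q$, so
\[
|\psi(h)-1|\le|\Gamma|^{2\gamma}-1\le2\gamma|\Gamma|.
\]
For the other $h$ we get $|\log\psi(h)|\le2q^2/p\le2\gamma^2$, using $\log^2p\le p$, so $|\psi(h)-1|\le\gamma$. The average is therefore at most $5\gamma$.
\end{proof}

\begin{lemma}\label{lem:labels}
For every $C_0\ge1$ there are $\vartheta,c_0>0$, depending only on $C_0$ and $\eps$, with the following property. Consider a prior under which all $G_{ij}=\Id$. Let $U,V$ be sets of at least $n/3$ indices each, let the label vector $z$ be uniform on $\{\pm1\}^V$, and let $s>0$. Suppose that
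\begin{enumerate}
\item[(i)] with probability $1-o(1)$ we have $S\in\mathcal B$ and $W_{U,V}=\alpha\mathbf 1^\top+\beta z^\top+H$, where $\alpha,\beta\in\R^U$, $s/C_0\le|\beta_i|\le C_0s$ for all $i$, and $\op H=o(sn)$;
\item[(ii)] $\E\big|\E[z_j\mid I,(z_l)_{l\ne j}]\big|\le\vartheta$ for all $j\in V$.
\end{enumerate}
Then $\Prob(\op{L-L'}\ge c_0s)\ge3/4-o(1)$.
\end{lemma}

\begin{proof}
We may take $k=1$. Given $I$, the labels $z'$ are independent of $z$, so (ii) yields $\E z_jz_lz'_jz'_l\le\vartheta$ for $j\ne l$. Hence $\E\ip z{z'}^2\le\vartheta|V|^2+|V|$. By Markov's inequality, $|\ip z{z'}|\le2\sqrt\vartheta\,|V|$ with probability at least $3/4-o(1)$.

Let $v=z-(\avg_{j\in V}z_j)\mathbf 1$ on $V$, and $v=0$ elsewhere. Then $\ip{\mathbf 1}v=0$ and $\|v\|\le\sqrt n$. With probability at least $3/4-o(1)$, (i) holds for both draws and
\[
\ip zv=(1-o(1))|V|,\qquad|\ip{z'}v|\le(2\sqrt\vartheta+o(1))|V|.
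\]
The off-diagonal row sums of $W$ and $W'$ then lie between $(n-1)e^{-4/\eps}$ and $n$. So, with $\Lambda=s\sqrt{|U|}\,|V|/n\ge s\sqrt n/6$,
\[
\|(Lv)_U\|\ge\big(C_0^{-1}-o(1)\big)\Lambda,\qquad\|(L'v)_U\|\le\big(2\sqrt\vartheta\,C_0e^{4/\eps}+o(1)\big)\Lambda .
\]
Choose $\vartheta$ so that $2\sqrt\vartheta\,C_0e^{4/\eps}\le1/(2C_0)$, and take $c_0=1/(13C_0)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AFW} E.~Abbe, J.~Fan and K.~Wang. An $\ell_p$ theory of PCA and spectral clustering. \emph{Ann. Statist.} 50, 2022.
\bibitem{Chatterjee} S.~Chatterjee. Matrix estimation by universal singular value thresholding. \emph{Ann. Statist.} 43, 2015.
\bibitem{DW} X.~Ding and H.-T.~Wu. Impact of signal-to-noise ratio and bandwidth on graph Laplacian spectrum from high-dimensional noisy point cloud. arXiv:2011.10725.
\bibitem{EK} N.~El Karoui. On information plus noise kernel random matrices. \emph{Ann. Statist.} 38, 2010.
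\bibitem{EKW} N.~El Karoui and H.-T.~Wu. Connection graph Laplacian methods can be made robust to noise. arXiv:1405.6231.
\bibitem{FK} A.~Frieze and R.~Kannan. Quick approximation to matrices and applications. \emph{Combinatorica} 19, 1999.
\bibitem{Gerard} P.~G\'erard. Description du d\'efaut de compacit\'e de l'injection de Sobolev. \emph{ESAIM Control Optim. Calc. Var.} 3, 1998.
\bibitem{KBK} A.~Kireeva, A.~S.~Bandeira and D.~Kunisky. Computational lower bounds for multi-frequency group synchronization. arXiv:2406.03424.
\bibitem{LC} B.~Landa and X.~Cheng. Robust inference of manifold density and geometry by doubly stochastic scaling. arXiv:2209.08004.
\bibitem{LCK} B.~Landa, R.~R.~Coifman and Y.~Kluger. Doubly-stochastic normalization of the Gaussian kernel is robust to heteroskedastic noise. arXiv:2006.00402.
\bibitem{LSh} B.~Landa and Y.~Shkolnisky. The steerable graph Laplacian and its application to filtering image data-sets. arXiv:1802.01894.
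\bibitem{LM} B.~Laurent and P.~Massart. Adaptive estimation of a quadratic functional by model selection. \emph{Ann. Statist.} 28, 2000.
\bibitem{LKL} K.~Li, Y.~Kluger and B.~Landa. Recovering the Euclidean geometry of high-dimensional data under heterogeneous noise. arXiv:2507.18520.
\bibitem{ZLi} Z.~Li. Improved computational lower bound of estimation for multi-frequency group synchronization. arXiv:2601.20522.
\bibitem{LS} L.~Lov\'asz and B.~Szegedy. Szemer\'edi's lemma for the analyst. \emph{Geom. Funct. Anal.} 17, 2007.
\bibitem{Ndaoud} M.~Ndaoud. Sharp optimal recovery in the two component Gaussian mixture model. \emph{Ann. Statist.} 50, 2022.
\bibitem{PWBM} A.~Perry, A.~S.~Wein, A.~S.~Bandeira and A.~Moitra. Optimality and sub-optimality of PCA for spiked random matrices and synchronization. arXiv:1609.05573.
\bibitem{RBO} E.~Romanov, T.~Bendory and O.~Ordentlich. Multi-reference alignment in high dimensions: sample complexity and phase transition. arXiv:2007.11482.
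\bibitem{RV} M.~Rudelson and R.~Vershynin. Hanson--Wright inequality and sub-Gaussian concentration. \emph{Electron. Commun. Probab.} 18, 2013.
\bibitem{SW} A.~Singer and H.-T.~Wu. Vector diffusion maps and the connection Laplacian. \emph{Comm. Pure Appl. Math.} 65, 2012.
\bibitem{SZSH} A.~Singer, Z.~Zhao, Y.~Shkolnisky and R.~Hadani. Viewing angle classification of cryo-electron microscopy images using eigenvectors. \emph{SIAM J. Imaging Sci.} 4, 2011.
\bibitem{Sinkhorn} R.~Sinkhorn. A relationship between arbitrary positive matrices and doubly stochastic matrices. \emph{Ann. Math. Statist.} 35, 1964.
\bibitem{TWW} X.~T.~Tong, W.~Wang and Y.~Wang. Uniform error bound for PCA matrix denoising. arXiv:2306.12690.
\bibitem{Yatracos} Y.~G.~Yatracos. Rates of convergence of minimum distance estimators and Kolmogorov's entropy. \emph{Ann. Statist.} 13, 1985.
\end{thebibliography}

\end{document}
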